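\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\cg}{\operatorname{cov.gon}}
\newcommand{\cng}{\operatorname{conn.gon}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Irrationality of Fano surfaces]{Measures of irrationality of Fano surfaces via the Albanese map}
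\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gounelas and Kouvidakis found that the Fano surface of lines of a general cubic threefold has covering gonality four,
connecting gonality five and degree of irrationality six. We give a short proof, valid for every smooth cubic threefold,
which combines the usual Cayley--Bacharach relation with the linear relations coming from the Albanese embedding. We also
recover the uniqueness of the families computing the two gonalities on a general Fano surface. In the pentagonal case
this requires excluding a configuration of five lines which is missing from the original argument.
\end{abstract}

\maketitle

\section{Introduction}

The gonality of an integral curve, the least degree of a map from its normalisation onto $\PP^1$, measures how far the
curve is from being rational. It has several analogues in higher dimension (see \cite{bdelu}). Upper bounds for them
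usually come from a visible construction, and the difficulty lies in showing that nothing better exists. We do this here
for the surface of lines on a cubic threefold. The ground field is $\bC$, and \emph{general} always refers to a dense
Zariski open set.

\begin{definition}
    Let $S$ be an irreducible projective surface. Its \emph{covering gonality} $\cg(S)$, resp.\ \emph{connecting
    gonality} $\cng(S)$, is the least $d$ such that a general point, resp.\ a general pair of points, lies on an
    integral curve of gonality $d$. Its \emph{degree of irrationality} $\irr(S)$ is the least degree of a dominant
    rational map $S\dashrightarrow\PP^2$.
\end{definition}

A \emph{covering family} is a family $\cC\to T$ of smooth irreducible projective curves over an irreducible variety,
together with a dominant morphism $\cC\to S$ mapping the general member birationally onto its image. It is
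\emph{connecting} if $\cC\times_T\cC\to S\times S$ is dominant too. We identify members with their images, and two
families if their general members agree. Since the Hilbert scheme has countably many components, the two gonalities are
computed by such families (cf.\ \cite[Section 1]{bdelu}).

From now on $X\subset\PP^4$ is a smooth cubic threefold and $S$ is its Fano surface of lines. For $m\in S$, the
\emph{incidence divisor} $D_m\subset S$ is the closure of the set of other lines meeting $m$. The line $m$ is of
\emph{first type} if its normal bundle in $X$ is trivial, and of \emph{second type} otherwise.

\begin{theorem}\label{thmcov}
    For every smooth cubic threefold, $\cg(S)=4$.
\end{theorem}

\begin{proposition}\label{propunique}
    Let $X$ be general.
    \begin{enumerate}
        \item The curves $D_m$ with $m$ of second type form the only tetragonal covering family of $S$.
        \item The curves $D_m$ with $m$ of first type form the only pentagonal connecting family of $S$.
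    \end{enumerate}
\end{proposition}

\begin{corollary}
    For $X$ general, $D_m$ has gonality five if $m$ is a general line, and four if $m$ is a general line of second type.
\end{corollary}

\begin{theorem}\label{thmirr}
    For every smooth cubic threefold, $\cng(S)=5$ and $\irr(S)=6$.
\end{theorem}

For general $X$ these statements are the main results of Gounelas and Kouvidakis \cite[1.4--1.7]{gk}. For arbitrary
smooth $X$ they obtain the upper bounds and the lower bound three, and leave open whether the invariants can drop. Their
proof classifies the configurations of three, four and five lines which satisfy the Cayley--Bacharach condition. It then
needs that the intersection of $X$ with its Hessian is not uniruled, which is shown by degenerating to the Klein cubic and
checking a resolution of singularities by computer. One step of the classification, \cite[Proposition 5.3]{gk}, is
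incorrect: it misses Segre's five associated lines (Example \ref{exsegre}). This affects the proofs given there of
$\irr(S)=6$ and of Proposition \ref{propunique}(2).

Our strategy is to use one-forms as well as two-forms. The surface $S$ sits in an abelian variety $J$, and its tangent
planes, translated to the origin, are the lines of $X$ themselves. Two-forms confine the $d$ lines in a fibre of a moving
$g^1_d$ to a $\PP^{d-1}$ \cite[3.3]{bastianelli}. We observe that if the sum of these lines in $J$ is constant, then they
lie in a $\PP^{d-2}$. For $d=3$ the lines are coplanar, so their sum is constant and they would have to coincide. For a
map of degree five to $\PP^2$ the sum is again constant, so the five lines lie in a hyperplane and have a common secant.
Neither the Hessian nor a degeneration is needed.

The use of traces of two-forms goes back to Mumford \cite{mumford}, and in this setting to \cite{lopezpirola},
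\cite{bastianelli}. Forms of different degrees were combined on abelian varieties by Alzati and Pirola \cite{ap92},
\cite{ap93} and by Voisin \cite{voisin18}, and Lemma \ref{lemspan} is linear algebra of the kind behind Voisin's bound on
the dimension of orbits. From \cite{gk} we take the constructions giving the upper bounds (the $g^1_5$ is credited there
to Verra), the device of attaching residual or secant lines to a fibre and showing that they stay fixed, and the count of
conics in the proof of Theorem \ref{thmirr}. No result of \cite{gk} is assumed.

Section \ref{secprelim} recalls classical facts and gives the upper bounds. Section \ref{sectrace} contains the main
observation and rules out gonality at most three, and Section \ref{secfibres} treats degrees four and five. Section
\ref{secsegre} deals with associated lines. It is used only for Proposition \ref{propunique}(2), so a reader interested in
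the two theorems can pass directly to their proofs in Section \ref{secproofs}.

\section{Preliminaries on the Fano surface}\label{secprelim}

Write $X=\{F=0\}\subset\PP(V)$ with $V=\bC^5$, and let $\hat\Lambda\subset V$ be the subspace underlying a linear space
$\Lambda\subset\PP(V)$. By the Lefschetz theorem every surface in $X$ is cut out by a hypersurface. So $X$ contains no
plane and no quadric surface, and every surface in $X$ meets every line of $X$. In particular no four lines of $X$ are
coplanar.

\begin{fact}[{\cite[7.8, 11.19, 12.37]{cg}}]\label{facttangent}
    The surface $S$ is smooth and irreducible. The Abel--Jacobi map embeds it in the intermediate Jacobian $J$ of $X$,
    which is also its Albanese variety. There is an identification $T_0J=V$ under which $T_\ell S=\hat\ell$ for all
    $\ell\in S$ (the tangent bundle theorem).
\end{fact}

We may thus add lines in $J$. A rational map from a rational variety to $J$, and hence to $S$, is constant. As all plane
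sections of $X$ are rationally equivalent, the sum of three distinct coplanar lines is one and the same point of $J$,
whatever the plane.

\begin{fact}[{\cite[Sections 8, 10]{cg}, \cite[1.9, 1.18, 1.19, 1.25]{murre}}]\label{factlines}
    Apart from finitely many \emph{Eckardt points}, each point of $X$ lies on six lines counted with multiplicity, and
    those of multiplicity one are exactly those of first type. The lines of second type form a curve in $S$. For general
    $m\in S$ the curve $D_m$ is irreducible. If $X$ is general, it has no Eckardt points and the curve of lines of second
    type is irreducible.
\end{fact}

It follows that the map $D_m\dashrightarrow m$, $\ell\mapsto\ell\cap m$, has total degree at most five, and at most four
if $m$ is of second type. The components which it contracts consist of lines through an Eckardt point. A general line is
of first type and contains no Eckardt point.

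\begin{lemma}\label{lemupper}
    We have $\cg(S)\leq4$, $\cng(S)\leq5$ and $\irr(S)\leq6$.
\end{lemma}
\begin{proof}
    The lines of second type sweep out a surface, so a general line $\ell$ meets one of them, say $m$. Away from the
    Eckardt points the universal line is finite and flat over $X$. Hence $\ell$ lies on a component of $D_m$ which
    dominates $m$, and this component has gonality at most four.

    Given two general lines, the second meets the surface swept out by the lines meeting the first, so both lie on some
    $D_m$. As $m$ runs through a curve, the surfaces $D_m\times D_m$ fill only a threefold in $S\times S$. So $m$ is
    general, and $D_m$ is irreducible of gonality at most five.

    Finally, intersecting lines with a general hyperplane maps $S$ with degree six onto a smooth cubic surface, which is
    rational.
\end{proof}

\section{Covering families and the Albanese map}\label{sectrace}

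Let $T$ be a smooth irreducible variety, and let $T\times\PP^1\dashrightarrow\Sym^dS$ be a rational map whose general value
consists of $d$ distinct lines. Near a general point $(t,z)$ these are holomorphic functions $\ell_1,\ldots,\ell_d$ with
values in $S\subset J$. Their sum $a=\ell_1+\cdots+\ell_d\in J$ is a rational map on $T\times\PP^1$, so it depends only on
$t$. For a local vector field $\partial_t$ on $T$, Fact \ref{facttangent} allows us to put
\[
    v_i=\partial_z\ell_i\in\hat\ell_i,\qquad w_i=\partial_t\ell_i\in\hat\ell_i,\qquad \omega_i=v_i\wedge w_i .
\]

\begin{lemma}\label{lemtrace}
    We have $\sum v_i=0$, $\sum w_i=\partial_ta$ and $\sum\omega_i=0$.
\end{lemma}
\begin{proof}
    The first two relations come from differentiating $a$. For the third, view $\eta\in\bigwedge^2V^*$ as a two-form on
    $J$. Then $\sum\ell_i^*\eta$ is the trace of a holomorphic form on a desingularisation of the corresponding $d$-fold
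    cover of $T\times\PP^1$, so it is holomorphic on $T\times\PP^1$. Its contraction with $\partial_t$ restricts to a
    holomorphic one-form on $\{t\}\times\PP^1$, which must vanish. Thus $\sum\eta(\omega_i)=0$ for all $\eta$.
\end{proof}

By a \emph{covering family of degree $d$} we mean a covering family over a smooth base $T$, together with a $T$-morphism
$\cC\to T\times\PP^1$ of degree $d$. Any covering family of $d$-gonal curves becomes one after a base change. The fibres
of $\cC\to T\times\PP^1$ define a map to $\Sym^dS$ as above, and we call $\ell_1,\ldots,\ell_d$ the \emph{general fibre}.
Since $\cC\to S$ is dominant, each $\ell_i$ is a general line of $X$. Choosing $\partial_t$ general, we may also assume
that $v_i,w_i$ is a basis of $\hat\ell_i$, so that $\omega_i$ is a Pl\"ucker vector of $\ell_i$.

\begin{lemma}\label{lemspan}
    If $a$ is constant for a covering family of degree $d$, then the lines of its general fibre span a linear space of
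    dimension at most $d-2$.
\end{lemma}
\begin{proof}
    The space $\hat\ell_1+\cdots+\hat\ell_d$ has the same dimension as
    \[
        W=\bigl\{\bigl(\lambda(v_1),\ldots,\lambda(v_d);\lambda(w_1),\ldots,\lambda(w_d)\bigr):\lambda\in V^*\bigr\}
        \subset\bC^d\oplus\bC^d .
    \]
    Let $U\subset\bC^d$ be the hyperplane of vectors with coordinate sum zero. The dot product is nondegenerate on $U$,
    so $\langle(x;y),(x';y')\rangle=x\cdot y'-x'\cdot y$ is a symplectic form on $U\oplus U$. The first two relations of
    Lemma \ref{lemtrace} say that $W\subset U\oplus U$, and the third says that $W$ is isotropic. Hence
    $\dim W\leq d-1$.
\end{proof}

\begin{proposition}\label{propthree}
    There is no covering family of degree $d\leq3$.
\end{proposition}
\begin{proof}
    The $\omega_i$ are nonzero, pairwise nonproportional and have sum zero, so $d=3$. As $\omega_1+\omega_2=-\omega_3$
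    is decomposable, $\ell_1$ meets $\ell_2$ and $\ell_3$ lies in their plane. Thus $a$ is constant, and by Lemma
    \ref{lemspan} the three lines coincide, a contradiction.
\end{proof}

\section{Fibres of four and five lines}\label{secfibres}

\begin{definition}
    Five pairwise skew lines spanning $\PP^4$ are \emph{associated} if they have no common secant and admit Pl\"ucker
    vectors with sum zero.
\end{definition}

\begin{proposition}\label{propfibres}
    Consider a covering family of degree $d=4$, or one of degree $d=5$ whose general fibre does not consist of associated
    lines. Then its general member is a component of some $D_m$. If $d=4$, one can take $m$ of second type.
\end{proposition}
\begin{proof}
    A line $m\subset X$ which is determined by the general fibre defines a rational map $T\times\PP^1\dashrightarrow S$,
    so it is independent of $z$. If a line $m$ is independent of $z$ and meets $\ell_1$, then $\cC_t\subset D_m$.

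    Put $h_{ij}=\omega_i\wedge\omega_j\in\bigwedge^4V$. This is nonzero exactly when $\ell_i,\ell_j$ are skew, and
    \begin{equation}\label{eqrows}
        h_{ij}=h_{ji},\qquad h_{ii}=0,\qquad \textstyle\sum_jh_{ij}=0 .
    \end{equation}
    As $\cC$ is irreducible, each $\ell_i$ is skew to the same number $k$ of the others, and $k\neq1$ by \eqref{eqrows}.
    If $d=5$ then $k$ is even. Moreover $k\neq2$ in that case, since the skew pairs would form a cycle of length five
    along which the $h_{ij}$ alternate in sign. Three cases remain.

    \smallskip
    \emph{Case $k=0$.} The lines meet pairwise and are not coplanar, so they pass through one point $x$. This is not an
    Eckardt point, and each $\ell_i$ counts once among the six lines through it. If $d=5$, take $m$ to be the sixth line.
    If $d=4$ there remain two lines $m_1,m_2$. If they coincide, they give the required line of second type.

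    Suppose that $m_1\neq m_2$. Lemma \ref{lemtrace}, applied to this pair, gives for every $\partial_t$
    \[
        \partial_zm_1\in\hat m_1\cap\hat m_2=\hat x,\qquad
        \partial_zm_1\wedge\partial_tm_1\in\textstyle\bigwedge^2\hat m_1\cap\bigwedge^2\hat m_2=0 .
    \]
    Here $\partial_zm_1=-\partial_zm_2$ is nonzero, as otherwise $x$, and with it $\ell_1$, would not move with $z$. So
    $m_1$ moves in a curve of $S$, and $x$ is the tangent direction of this curve at $m_1$. Then $x$ depends on only one
    parameter, and so does $\ell_1$. But $\ell_1$ fills an open subset of $S$, a contradiction.

    \smallskip
    \emph{Case $d=4$, $k=2$.} After renumbering, $\ell_1,\ell_2$ meet at a point $x$ and $\ell_3,\ell_4$ at a point
    $y\neq x$. Then $\omega_1+\omega_2=-(\omega_3+\omega_4)$ is a Pl\"ucker vector of a line $m\neq\ell_1,\ell_2$ lying
    in both of the pencils spanned by these pairs. It is tangent to $X$ at $x$ and at $y$, so it lies in $X$, and it is
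    therefore independent of $z$. The coplanar lines $\ell_1,\ell_2,m$ have constant sum, whence $v_1+v_2=0$ and
    $w_1+w_2\in\hat m$. Now $\omega_1+\omega_2=v_1\wedge(w_1-w_2)$, so $\hat m$ also contains $v_1$ and $w_1-w_2$. Thus
    it contains $v_1$ and $w_1$, contradicting $m\neq\ell_1$.

    \smallskip
    \emph{Case $k=d-1$.} The lines are pairwise skew. A common secant meets $X$ in at least four points, so lies in $X$.
    Two common secants are skew, since otherwise all but one of the $\ell_i$ would lie in their plane. There cannot be
    three: the $\ell_i$ would lie in one ruling of the quadric surface through them, the other ruling would consist of
    common secants, and the quadric would lie in $X$.

    If the $\ell_i$ lie in a $\PP^3$, wedging with $\sum\omega_i=0$ shows that a line of this $\PP^3$ which meets $d-1$
    of them meets them all. For $d=4$ they do lie in a $\PP^3$, the support of the rank four bivector
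    $\omega_1+\omega_2=-(\omega_3+\omega_4)$. They would then have infinitely many common secants, so $d=5$.

    Now there is a common secant. This holds by hypothesis if the lines span $\PP^4$, and otherwise because any four
    lines in $\PP^3$ have one. If it is unique, take it as $m$. If there are two, Lemma \ref{lemtrace} applied to the
    pair $m_1,m_2$ gives $\partial_zm_1\in\hat m_1\cap\hat m_2=0$, and we take $m=m_1$.
\end{proof}

\section{Associated lines in $\PP^4$}\label{secsegre}

This section is needed only for Proposition \ref{propunique}(2). Associated lines are classical and go back to C.~Segre
(see \cite{dolgachev}, \cite{manivel}). The Grassmannian $\mathrm{G}(2,5)\subset\PP^9$ has codimension three and degree
five, so the span of four general points of it contains a fifth.

\begin{example}\label{exsegre}
    Let $e_i$, $i\in\mathbb{Z}/5$, be a basis of $V$ and put $\omega_i=e_i\wedge(e_{i-1}+e_{i+1})$. Then
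    $\sum\omega_i=0$, so a plane meeting four of the corresponding lines meets the fifth. The lines are pairwise skew,
    and any three of them span $\PP^4$ and so have exactly one secant. The secant of $\ell_4,\ell_0,\ell_1$ is
    $\langle e_4,e_1\rangle$, which misses $\ell_2$. Hence there is no common secant, contrary to
    \cite[Proposition 5.3]{gk}.
\end{example}

Let $\ell_1,\ldots,\ell_5$ be associated lines, with $\sum\omega_i=0$. Identify $\bigwedge^4V$ with $V^*$, so that
$h_{ij}=\omega_i\wedge\omega_j$ is an equation of the hyperplane $\langle\ell_i,\ell_j\rangle$.

\begin{lemma}\label{lemnormal}
    The forms $h_{ij}$, $j\neq i$, cut out $\ell_i$, and $\sum\omega_i=0$ is the only linear relation among the
    $\omega_i$. All associated quintuples are projectively equivalent, and the cubic forms vanishing on one of them make
    up a space of dimension $15$.
\end{lemma}
\begin{proof}
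    Suppose that all $h_{1j}$ vanish on a plane $\Pi\supset\ell_1$. Then $\Pi$ meets each $\ell_j$, so
    $\omega_j=p_j\wedge q_j$ with $p_j\in\hat\Pi$, and $\sum_{j\geq2}p_j\otimes q_j=0$ in $\hat\Pi\otimes V/\hat\Pi$. As
    the $q_j$ span $V/\hat\Pi$, the points $p_2,\ldots,p_5$ satisfy two independent relations. They thus lie on a line of
    $\Pi$, which is a common secant, a contradiction. Hence \eqref{eqrows} gives the only relation among the $h_{1j}$,
    and wedging with $\omega_1$ proves the claim about the $\omega_i$.

    It follows that $x\mapsto(h_{ij}(x))$ identifies $V$ with the five dimensional space of symmetric $5\times5$
    matrices with zero diagonal and zero row sums, and $\hat\ell_i$ with those whose $i$-th row vanishes. This proves
    projective equivalence. On $\hat\ell_1$ the forms $h_{23}=h_{45}$ and $h_{24}=h_{35}$ are coordinates. So the cubics
    in the ideal $(h_{23}h_{45},h_{24}h_{35})$, which vanish on the other four lines, restrict to all cubics on $\ell_1$.
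    By symmetry the five lines impose $20$ independent conditions on the $35$ dimensional space of cubics.
\end{proof}

\begin{lemma}\label{lemsigma}
    Let $G$ be a cubic form vanishing on $\ell_1\cup\ell_2$. There is a linear map
    $\sigma:\bigwedge^2V\to\Sym^3V^*$ which sends the Pl\"ucker vectors of every line of $\PP^4$ to cubics vanishing on
    that line, and which sends $\omega_1,\ldots,\omega_5$ to $G,-G,0,0,0$.
\end{lemma}
\begin{proof}
    Let $\beta_{ij}$ be a Pl\"ucker vector of a secant of the three lines other than $\ell_i,\ell_j$, and put
    $\sigma_{ij}(\omega)=\beta_{ij}\wedge\omega\in V^*$. If $\omega$ represents a line, this form vanishes on it. We have
    $\sigma_{ij}(\omega_k)=0$ for $k\neq i,j$, so $\sigma_{ij}(\omega_i)=-\sigma_{ij}(\omega_j)$. This form is nonzero as
    there is no common secant, so after scaling it equals $h_{ij}$. Multiples of $\sigma_{12}$ and of
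    $h_{2k}\sigma_{1k}+h_{1k}\sigma_{k2}$, $k=3,4,5$, now solve the problem for all $G$ in the ideal
    \[
        (h_{12},\,h_{13}h_{23},\,h_{14}h_{24},\,h_{15}h_{25}).
    \]
    Write $p,q,r,s$ for $h_{13},h_{14},h_{23},h_{24}$. Modulo $h_{12}$ this ideal is $(pr,\,qs,\,ps+qr)$, while the ideal
    of $\ell_1\cup\ell_2$ is $(pr,qs,ps,qr)$. They agree in degree three, since each variable multiplies one of $ps$,
    $qr$ into $(pr,qs)$.
\end{proof}

We use $\sigma$ to produce one-forms on curves in $S$, following the method of Clemens, Ein and Voisin \cite{clemens},
\cite{ein}, \cite{voisin96}. Let $f:C\to S$ be the normalisation of an integral curve. We say that it \emph{deforms with
$X$} if, for every cubic form $G$, the pair $(C,f)$ has a first order deformation into the Fano scheme of
$F-\varepsilon G$.

\begin{lemma}\label{lemdeform}
    If $f$ deforms with $X$, the general fibre of a map $C\to\PP^1$ of degree five does not consist of associated lines.
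\end{lemma}
\begin{proof}
    Suppose that it does. Let $\cU\cong f^*T_S$ be the pullback of the tautological bundle. The normal sheaves of $f$ in
    the Grassmannian and in $S$ are $N=\Hom(\cU,V/\cU)/T_C$ and
    \[
        N_f=\ker\bigl(\delta:N\to\Sym^3\cU^*\bigr),\qquad\text{where }\delta(\phi)(x)=dF_x(\phi x).
    \]
    By hypothesis there is a linear map $G\mapsto\nu_G\in\operatorname{H}^0(N)$ with $\delta(\nu_G)=G|_{\cU}$.

    Choose an endomorphism $A$ of $V$ which vanishes on $\hat\ell_2$, and which induces at $\ell_1$ a vector tangent to
    $S$ but not to $C$. The cubic $G_0(x)=dF_x(Ax)$ vanishes on $\ell_1\cup\ell_2$. It is nonzero, because the partial
    derivatives of $F$ form a regular sequence of quadrics. We may therefore arrange that $\nu_{G_0}$ is the section
    induced by $A$. Take $\sigma$ for $G_0$ as in Lemma \ref{lemsigma}. Then $\omega\mapsto\nu_{\sigma(\omega)}$ defines
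    a homomorphism $\bigwedge^2\cU\to N$ killed by $\delta$. Composing with the natural map
    $N_f\to K_C\otimes\bigwedge^2f^*T_S$, we get a holomorphic one-form on $C$. It vanishes at $\ell_2,\ldots,\ell_5$ but
    not at $\ell_1$, which is impossible as its trace on $\PP^1$ is zero.
\end{proof}

On a very general Fano surface every curve deforms with $X$. To reach a Zariski open set we have to bound the curves
concerned. Let $Z\subset\Sym^5S$ be the locus of associated quintuples, and let $Z\to J$ be the sum map.

\begin{lemma}\label{lembound}
    For general $X$, the fibres of $Z\to J$ of dimension at least two lie over a subset of $J$ of dimension at most one.
\end{lemma}
\begin{proof}
    We first make the tangent bundle theorem explicit. Let $\ell$ be a line on any cubic $F=0$. Choose a basis of
    $\hat\ell$, with coordinates $b,c$, and complete it by $n_1,n_2,n_3$ to a basis of $V$ of determinant one. With
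    $Q_k=\partial_{n_k}F|_{\hat\ell}$, the quadratic map
    \[
        B=\textstyle\sum B_kn_k=\det\bigl(n_k,\ \partial_bQ_k,\ \partial_cQ_k\bigr)_{k=1,2,3}:\hat\ell\to V/\hat\ell
    \]
    is independent of the choices. For $u\in\hat\ell$ we have $\sum B_kQ_k=\sum B_k\partial_uQ_k=0$. Hence
    $\sum(\partial_uB_k)Q_k=0$, which says that $\partial_uB\in\Hom(\hat\ell,V/\hat\ell)$ is tangent to the Fano scheme.
    For smooth $X$ the map $u\mapsto\partial_uB$ is thus an endomorphism of $T_S$, nonzero because the $Q_k$ have no
    common zero. Through its action on $\operatorname{H}^0(\Omega_S)=V^*$ it comes from an endomorphism of $V$ preserving
    every $\hat\ell$. A general point of $X$ lies on two lines and so is an eigenvector, hence this endomorphism is a
    scalar. Up to a constant, then, the tangent vector $u$ moves the line $\ell$ by $\partial_uB$.

    Now let $X$ contain the lines of Example \ref{exsegre}, and let $(u_i)\in\bigoplus\hat\ell_i$ be tangent to the fibre
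    of $Z\to J$. The solutions of $\sum u_i=0$ form a five dimensional space, so $u_i=\lambda\lrcorner\,\omega_i$ for a
    unique $\lambda\in V^*$. Let $\dot\omega_i$ be the variation of $\omega_i$ under $\partial_{u_i}B$. Since the linear
    relation persists along $Z$,
    \begin{equation}\label{eqtangent}
        \textstyle\sum\dot\omega_i\in\langle\omega_1,\ldots,\omega_5\rangle .
    \end{equation}
    This is a linear system in $\lambda$ with coefficients polynomial in $F$, and it makes sense for singular cubics too.

    Take $F=\sum x_{i-1}x_{i+1}(x_{i+1}-x_{i-1})$. At the point $be_0+c(e_4+e_1)$ of $\hat\ell_0$, with $n_k=e_k$, we find
    $(Q_k)=(c^2,\,c^2-b^2,\,b^2-c^2)$, so $B$ is a nonzero multiple of $bc\,(e_2+e_3)$. Put $\lambda_i=\lambda(e_i)$. By
    cyclic symmetry, up to a common factor,
    \[
        \dot\omega_i=(e_{i+2}+e_{i+3})\wedge\bigl(\lambda_i(e_{i-1}+e_{i+1})+(\lambda_{i-1}+\lambda_{i+1})e_i\bigr).
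    \]
    The coefficient of $e_4\wedge e_1$ is $2(\lambda_2-\lambda_3)$ in $\sum\dot\omega_i$, and zero in each $\omega_j$.
    By symmetry \eqref{eqtangent} forces all the $\lambda_i$ to be equal.

    So the cubics through these lines for which \eqref{eqtangent} has two independent solutions form a proper closed
    subset, of dimension at most $14$. By Lemma \ref{lemnormal}, the pairs consisting of a cubic form and a point of $Z$
    where the fibre has dimension at least two depend on at most $\dim\mathrm{PGL}_5+14=38$ parameters. For general $X$
    such points of $Z$ therefore form a set of dimension at most $38-35=3$, and its image has dimension at most one.
\end{proof}

\begin{proposition}\label{propsegre}
    For general $X$, the general fibre of a connecting family of degree five does not consist of associated lines.
\end{proposition}
\begin{proof}
    Suppose that it does. The members depend on at least two parameters. If $a(T)$ had dimension at most one, a component
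    of a general fibre of $a$ would still give a covering family, contradicting Lemma \ref{lemspan}. So
    $\dim a(T)\geq2$. By Lemma \ref{lembound}, for general $t$ the divisors of the pencil on $\cC_t$ are dense in a one
    dimensional component of a fibre of $Z\to J$.

    The map $Z\to J$ varies algebraically with $X$. Hence such components, for all smooth $X$ together, form finitely
    many algebraic families, and so do the normalisations of the curves which they sweep out in $S$. After stratifying,
    we may take the parameter spaces to be smooth. By generic smoothness their maps to the space of cubic forms are
    submersions over a dense open set. For $X$ in this set $\cC_t$ deforms with $X$, contradicting Lemma \ref{lemdeform}.
\end{proof}

\section{Proofs of the theorems}\label{secproofs}

\subsection{The proof of Theorem \ref{thmcov}}

Lemma \ref{lemupper} gives $\cg(S)\leq4$, and Proposition \ref{propthree} gives $\cg(S)\geq4$. \qed

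\subsection{The proof of Theorem \ref{thmirr}}

The upper bounds are in Lemma \ref{lemupper}. By Propositions \ref{propthree} and \ref{propfibres}, the general member of
a covering family of gonality at most four lies in some $D_m$ with $m$ of second type. Such $m$ depend on one parameter,
so the family is not connecting. Hence $\cng(S)=5$.

Suppose that $\varphi:S\dashrightarrow\PP^2$ is dominant of degree $d\leq5$. The preimages of general conics are
irreducible by Bertini's theorem, and they give a covering family of degree $d$ whose fibres are those of $\varphi$. The
sum of a fibre of $\varphi$ defines a rational map $\PP^2\dashrightarrow J$, which is constant. By Lemma \ref{lemspan} the
lines of a general fibre lie in a hyperplane, so they are not associated. By Propositions \ref{propthree} and
\ref{propfibres}, the preimage of a general conic is then a component of an incidence divisor. This is absurd, as conics
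depend on five parameters and incidence divisors on two. Hence $\irr(S)=6$. \qed

\subsection{The proof of Proposition \ref{propunique}}

A tetragonal covering family exists by Theorem \ref{thmcov}. By Proposition \ref{propfibres} its general member $C$ is a
component of some $D_m$ with $m$ of second type. As $X$ has no Eckardt points, every component of $D_m$ dominates $m$. The
degrees add up to at most four and that of $C$ is at least four, so $C=D_m$. Since $C$ moves, $m$ is a general point of
the irreducible curve of lines of second type. This proves (1).

The curves $D_m$ with $m$ general form a connecting family of gonality at most five by the proof of Lemma \ref{lemupper},
and of gonality exactly five by Theorem \ref{thmirr}. Conversely, by Propositions \ref{propsegre} and \ref{propfibres}, the
general member $C$ of any pentagonal connecting family is a component of some $D_m$. As $C$ depends on at least two
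parameters, $m$ is general in $S$. So $m$ is of first type, $D_m$ is irreducible and $C=D_m$. This proves (2), and the
corollary follows at once. \qed

\end{document}
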